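\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Start}{\textsc{Start}}
\newcommand{\Cruise}{\textsc{Cruise}}
\newcommand{\Climb}{\textsc{Climb}}

\title{\textbf{The Randomized Routing Ratio of $L_1$- and $L_\infty$-Delaunay Triangulations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonichon, Gavoille, Hanusse and Perkovi\'c proved that $L_1$- and
$L_\infty$-Delaunay triangulations have stretch factor
$\sqrt{4+2\sqrt2}\approx 2.61$, and asked whether routes of this quality can be
found locally. We show that they can, in expectation. Our randomized algorithm
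sees only the neighbors of the current vertex and stores a constant number of
values. Its route has expected length at most $\sqrt{4+2\sqrt2}$ times the
Euclidean distance from source to target. This is optimal, and it is below the
known lower bound of $2.70$ for deterministic local algorithms.

More precisely, we determine the best possible expected length for every relative
position of the source and the target.
\end{abstract}

\section{Introduction}

Two questions arise when a Delaunay triangulation is used as a network. The first
is whether it contains a short path between any two points. This is measured by
the \emph{stretch factor}, the worst ratio of graph distance to Euclidean
distance. The second is whether a packet that sees only its surroundings can find
such a path. This is measured by the \emph{routing ratio}, which is never smaller
than the stretch factor.

For triangulations defined by empty squares, Chew~\cite{Chew86} answered both
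questions at once, with a local algorithm of ratio $\sqrt{10}$. Bonichon,
Gavoille, Hanusse and Perkovi\'c~\cite{BGHP} then settled the first. They showed
that two points whose coordinates differ by $x$ and $y\le x$ are joined by a path
of length at most $(1+\sqrt2)x+y$, which gives the optimal stretch factor
$\sqrt{4+2\sqrt2}$. Exact stretch factors have since been found for regular
hexagons~\cite{PDT21}, rectangles~\cite{RSSW23} and parallelograms~\cite{BDN24}.
See~\cite{MCD26} for recent progress on circles.

The path of~\cite{BGHP} depends on distant parts of the triangulation, and its
authors asked whether a local algorithm can achieve the same ratio. Bonichon,
Bose, De Carufel, Perkovi\'c and van Renssen~\cite{BBDPR17} showed that no
deterministic one can: the ratio is at least $2.707$, even if the packet sees any
fixed number of hops ahead. Deterministic routing is also provably worse than the
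stretch factor when the empty shape is a triangle~\cite{BFRV15,BDS25}.
Table~\ref{ta:related} lists the published bounds for squares.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llr}
\textbf{Paper} & \textbf{How the path is found} & \textbf{Ratio}\\ \hline\hline
\cite{Chew86} & locally, deterministic & $\le\sqrt{10}\approx3.16$\\ \hline
\cite{BBDPR17} & locally, deterministic & $\ge 2.707$\\ \hline
\cite{BGHP} & with the whole graph known & $\sqrt{4+2\sqrt2}\approx2.61$\\ \hline
\textbf{[this paper]} & locally, randomized & $\sqrt{4+2\sqrt2}\approx2.61$\\ \hline\hline
\end{tabular}
\caption{Path lengths in $L_1$- and $L_\infty$-Delaunay triangulations.}
\label{ta:related}
\end{table}

\paragraph{Our contributions.}
We strengthen the stretch bound of~\cite{BGHP} from an existence statement to a
local algorithm, with no loss in the constant. Let
$\kappa=1-1/\sqrt2\approx0.293$ and
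\begin{equation}\label{eq:F}
F(x,y)=\begin{cases}
(1+\sqrt2)\,x+y & \text{if } \kappa x\le y\le x,\\[1mm]
\dfrac{5+2\sqrt2}{3}\,x+\dfrac{y^3}{3\kappa^2x^2} & \text{if } 0\le y\le\kappa x.
\end{cases}
\end{equation}
Our algorithm has expected route length at most $F(x,y)$, and no local algorithm
has a better guarantee for any $x$ and $y$. Thus the bound $(1+\sqrt2)x+y$ can be
met locally exactly when $y\ge\kappa x$. In the remaining directions locality has
a price, but the worst ratio is not affected:
$(5+2\sqrt2)/3\approx2.6095$ is just below $\sqrt{4+2\sqrt2}\approx2.6131$.

The packet follows the upper or the lower boundary of a sequence of empty
squares, and changes boundary when a quadratic function of the distances explored
so far crosses a random threshold. Following such a sequence is Chew's
idea~\cite{Chew86}. Induction on the $L_\infty$-distance, the use of nearly
diagonal edges, and lower bounds built from two columns of points come
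from~\cite{BGHP}. Hiding the continuation of a point set behind a few extra
points is the method of~\cite{BFRV15,BBDPR17}. The choice between two boundaries
is akin to layered graph traversal~\cite{PY91} and to randomized search on a
line~\cite{KRT96}. We use none of these results in the proofs.

\section{Preliminaries}

Let $P$ be a finite set of points in the plane. A \emph{square} is closed and
axis-parallel. Its sides are called N, E, S and W, and a corner belongs to two
sides. A square is \emph{empty} if no point of $P$ is interior to it. The
$L_\infty$-Delaunay triangulation joins two points of $P$ whenever some empty
square has both on its boundary, and edges have their Euclidean length. A rotation
by $45^\circ$ turns it into the $L_1$-Delaunay triangulation, so we treat only
$L_\infty$. As in~\cite{BGHP}, we assume that abscissas are distinct, that
ordinates are distinct, and that no square has four points of $P$ on its boundary.

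A routing algorithm moves a packet along edges from a source $s$ to a target $t$.
It is \emph{$k$-local} if each decision depends only on $t$, on the subgraph
within $k$ hops of the current vertex, and on a header carried by the packet. The
header stores real numbers. A randomized algorithm may also draw uniform random
numbers, and $P$ does not depend on these draws. Its \emph{routing ratio} is the
supremum of its expected route length divided by $|st|$.

Write $z_+=\max\{z,0\}$. Let $\omega(\eta)=\frac23-\eta+\frac13\eta^3$ for
$0\le\eta\le1$, and $\omega(\eta)=0$ for $\eta\ge1$. This function is
nonincreasing and $1$-Lipschitz, and $\omega(\eta)\le\frac23(1-\eta)_+$. Put
\[
g(x,y)=\sqrt2\,x+\kappa x\,\omega\Bigl(\frac{y}{\kappa x}\Bigr),\qquad
\gamma=\sqrt2+\tfrac23\kappa\approx1.6095,
\]
with $g(0,y)=0$. Then $F(x,y)=x+y+g(x,y)$. The term $g(x,y)-\sqrt2x$ is
nondecreasing in $x$ and nonincreasing in $y$, and $g(x,y)\le g(x,0)=\gamma x$.

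We first show that $F$ cannot be improved.

\begin{proposition}\label{pr:lower}
Let $0<y\le x$, $k\ge1$ and $\varepsilon>0$. For every randomized $k$-local
algorithm, even with an unbounded header, there is a point set containing
$s=(-x,-y)$ and $t=(0,0)$ on which the expected route length is at least
$F(x,y)-\varepsilon$.
\end{proposition}

\begin{proof}
The points form a left column that begins with $s$ and a right column that ends
with $t$. The points of a column are created one at a time. Each is slightly to
the right of all earlier ones, and either above or below all of them. Each column
is narrower than its smallest vertical gap. Positions are perturbed generically,
in a way that does not depend on later random choices. A \emph{run} is a sequence
of points at vertical spacing at most $\delta$, and $o(1)$ refers to $\delta\to0$.

Suppose that a left point $p$ and a right point $q$ lie on an empty square $Q$.
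Then $Q$ has side at least $x-o(1)$. Moreover,
\begin{quote}
$(*)$ the open vertical range of $Q$ contains the ordinate of no left point
created after $p$, and of no right point created before $q$.
\end{quote}
Call the edge $pq$ a \emph{diagonal} if $y_p-y_q\ge x-o(1)$. A route from a left
point of ordinate $z$ to $t$ that crosses by a diagonal has length at least
\begin{equation}\label{eq:diag}
|y_p-z|+|pq|+|y_q|\ \ge\ (1+\sqrt2)x-z-o(1).
\end{equation}

If $y\ge\kappa x$, we use the example of~\cite{BGHP}. The left column runs up from
$s$ to ordinate $x$, and the right column runs up from ordinate $-x-y$ to $t$. By
$(*)$ every edge between the columns is a diagonal, and~\eqref{eq:diag} applies
with $z=-y$.

Now let $y<\rho=\kappa x$ and $\delta=(\rho-y)/m$. We define a random point set
and bound the expected length $\Ex L$ of the route. By averaging~\cite{Yao77},
the bound then holds on some fixed point set.

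\medskip\noindent\textbf{The random point set.}
Set $(u_0,v_0)=(0,y)$, $d_0=\mathrm{down}$ and $r_n=y+n\delta$. For $0\le n<m$,
let $d_{n+1}$ be the opposite of $d_n$ with probability $\delta/(r_n+2\delta)$,
and equal to $d_n$ otherwise. Obtain $(u_{n+1},v_{n+1})$ from $(u_n,v_n)$ by
adding $\delta$ to $u_n$ if $d_{n+1}=\mathrm{up}$, and to $v_n$ otherwise. Thus
$u_n+v_n=r_n$. Let $M_n=u_n$ if $d_n=\mathrm{up}$, and $M_n=-v_n$ otherwise. The
probabilities are chosen so that $M_n$ is a martingale.

The left column begins with blocks $0,\dots,m$. Block $n$ consists of $2k+4$
points, created alternately below and above, within $\delta^2$ of the ordinates
$-v_n$ and $u_n$. If $d_m=\mathrm{down}$, the left column continues with a run
down to ordinate $u_m-x$ and then a run up to ordinate $x$. The right column runs
up from ordinate $u_m-x$ to $t$. If $d_m=\mathrm{up}$, the ending is the mirror
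image, with $v_m$ in place of $u_m$.

By $(*)$, no block point has a neighbor in the right column. The later neighbors
of a block point $p$ are exactly the next point created above and the next point
created below. Indeed, any other later left point spans with $p$ a box that
contains a third point. For each of these two, the square with its W side through
$p$ and with the two points on its N and S sides is empty. Hence the packet visits
the blocks in order, and when it first enters block $n$ it has seen nothing beyond
that block. Let $\sigma_n\in\{\mathrm{up},\mathrm{down}\}$ be the side on which it
enters, and let $w_n$ be $u_n$ or $v_n$ accordingly. Then $\sigma_n$ depends only
on the algorithm's draws and on $d_1,\dots,d_n$.

\medskip\noindent\textbf{The length of the route.}
Let $J=\{n:\sigma_{n+1}\ne\sigma_n\}$. Before entering block $m$, the packet
travels a vertical distance of at least $w_m-y+2\sum_{n\in J}w_n-o(1)$.

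Suppose $d_m=\mathrm{down}$. By $(*)$, an edge between the columns is a diagonal
or has both ends at ordinate $u_m-x+o(1)$. Through an edge of the second kind, the
remaining length is at least $3x-u_m-o(1)$ from ordinate $u_m$. From ordinate
$-v_m$ it is at least $3x-2u_m-v_m-o(1)=(1+\sqrt2)x+v_m-o(1)$. We combine this
with~\eqref{eq:diag} and with the mirror case. Setting
$\Pi_{\mathrm{up}}=2(M_m)_+$ and $\Pi_{\mathrm{down}}=2(-M_m)_+$, we obtain
\[
L\ \ge\ (1+\sqrt2)x-y+2\sum_{n\in J}w_n+\Pi_{\sigma_m}-o(1).
\]
Now $\Pi_{\sigma_m}=\Pi_{\mathrm{down}}+\sum_{n\in J}(\Pi_{\sigma_{n+1}}-\Pi_{\sigma_n})$,
and $\Pi_{\mathrm{up}}-\Pi_{\mathrm{down}}=2M_m$. Given the draws and
$d_1,\dots,d_{n+1}$, the term of index $n\in J$ has expectation
$\mp2M_{n+1}\ge-2w_n-2\delta$. Each change of side has length at least $y$, so
$|J|\le L/y$. Since $\Ex\,\Pi_{\mathrm{down}}=\Ex|M_m|+y$, it follows that
\[
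(1+2\delta/y)\,\Ex L\ \ge\ (1+\sqrt2)x+\Ex|M_m|-o(1).
\]
Finally, $f_n=\Ex|M_n|$ satisfies $f_0=y$ and
$f_{n+1}=f_n+\delta+\delta(r_n-2f_n)/(r_n+2\delta)$. As $\delta\to0$, this
converges to the solution of $f'(r)=2-2f/r$ with $f(y)=y$, which is
$f(r)=\frac23r+y^3/(3r^2)$. We conclude with $(1+\sqrt2)x+f(\rho)=F(x,y)$.
\end{proof}

\section{Main result}

This section gives an algorithm that matches Proposition~\ref{pr:lower}.

\begin{theorem}\label{th:main}
There is a randomized $1$-local routing algorithm for $L_\infty$-Delaunay
triangulations, with a header of $O(1)$ numbers, that always reaches its target.
If the coordinates of $s$ and $t$ differ by $x$ and $y$ in some order, with
$y\le x$, then its expected route length is at most $F(x,y)$.
\end{theorem}

\begin{corollary}
For every $k\ge1$, the optimal routing ratio of randomized $k$-local algorithms on
$L_1$- and $L_\infty$-Delaunay triangulations is $\sqrt{4+2\sqrt2}$.
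\end{corollary}

\begin{proof}
Take $x=1$. For $y\ge\kappa$, the Cauchy--Schwarz inequality gives
$F(1,y)\le\sqrt{4+2\sqrt2}\,\sqrt{1+y^2}$, with equality at $y=\sqrt2-1$. For
$y\le\kappa$,
\[
F(1,y)\le 2.61+\frac{y^2}{3\kappa}\le 2.61\Bigl(1+\frac{y^2}{2.05}\Bigr)
\le\sqrt{4+2\sqrt2}\,\sqrt{1+y^2}.
\]
Apply Theorem~\ref{th:main} and Proposition~\ref{pr:lower}.
\end{proof}

From now on $t$ is the origin. We freely apply reflections in the axes and
diagonals, and record the current frame in the header. For a point $p$ with
$x_p\le0$, write $X_p=-x_p$ and $Y_p=|y_p|$. We call $p$ \emph{steep} if $Y_p>X_p$
and \emph{flat} if $Y_p<\kappa X_p$. ``Above'' and ``below'' refer to the
$x$-axis, and the \emph{depth} of a point is $-y_p$.

The \emph{excess} of a curve from $p$ to $q$ is its length plus
$\|q\|_1-\|p\|_1$. Excess is additive, and Theorem~\ref{th:main} says that the
route has expected excess at most $g(x,y)$. A segment in the half-plane $x\le0$
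that does not go left has excess at most twice the vertical distance it travels
away from the $x$-axis. For oblique segments we also use
\begin{equation}\label{eq:oct}
\sqrt{e^2+w^2}\ \le\ e+w-2\kappa\min\{e,w\}\qquad(e,w\ge0),
\end{equation}
which follows from convexity.

The algorithm consists of three procedures. Each moves the packet for a while and
then either reaches $t$ or hands over to another call, so no stack is needed.

\begin{definition}\label{de:proc}
The procedures have the following preconditions and sizes. The \emph{guarantee} is
the bound we claim on the expected excess of the entire remaining route.
\begin{itemize}
\item $\Start(p)$ applies at any vertex $p$. Its size is $x=\|p\|_\infty$. Its
guarantee is $g(x,y)\le\gamma x$, where $y=\min\{|x_p|,|y_p|\}$.
\item $\Cruise(h,Q,X_0)$ applies when $h$ is on the N side of an empty square $Q$
contained in the strip $-X_0\le x\le0$, with S side at depth at least
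$\kappa X_0$. We require that $X_h<X_0$ and that $h$ is above or not steep. Its
size is $X_0$ and its guarantee is $\sqrt2X_0-2(y_h)_+$.
\item $\Climb(p,Q)$ applies when $p$ is steep and lies on the S side of an empty
square $Q$ contained in the quadrant $x,y\le0$. We require that (i) the N side of
$Q$ is on the $x$-axis, or (ii) its E side contains a flat point of $P$. Its size
is $Y_p$ and its guarantee is $\sqrt2X_p$.
\end{itemize}
\end{definition}

To \emph{resume} at a vertex $q$ that is not steep means to call $\Start(q)$. We
can also resume at a steep vertex $q$ that lies on an empty square which is
contained in $x\le0$ and meets the $x$-axis. After a reflection, $q$ is below. It
is then on the S or E side, so a subsquare satisfies condition (i), and we call
\Climb. In both cases the size is $\|q\|_\infty$ and the guarantee is
$g(X_q,Y_q)$.

The next two lemmas contain most of the work. In each, we assume that the calls
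made by the procedure meet their own guarantees.

\begin{lemma}\label{le:hedge}
\Cruise, and \Start\ at a flat vertex, can be implemented $1$-locally so as to
meet their guarantees. They make only calls of smaller size.
\end{lemma}

\begin{lemma}\label{le:climb}
\Climb\ can be implemented $1$-locally so as to meet its guarantee. It makes only
calls of smaller size, or calls to \Start\ or \Climb\ at the same vertex. The
number of successive calls to \Climb\ at one vertex is bounded in terms of $|P|$.
\end{lemma}

We first derive the theorem from these lemmas.

\begin{proof}[Proof of Theorem~\ref{th:main}]
It remains to implement $\Start(s)$ for $s=(-x,-y)$ with $\kappa x\le y\le x$,
where the guarantee is $\sqrt2x$. Grow a square $Q$ with SW corner $s$ until it
meets another point $q\in P$, choosing $t$ in case of a tie, and step to $q$. The
side of $Q$ is $r\le x$, and the step has excess at most $2(y_q)_+$. If $q\ne t$,
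there are four cases.

\begin{enumerate}
\item $q$ is on N. If $q$ is below, then $X_q\ge x-r\ge y-r=Y_q$, so $q$ is not
steep. We call $\Cruise(q,Q,x)$, for a total of $\sqrt2x$.
\item $q$ is on E and $r\ge y$. We resume at $q$, for a total of at most
$2(r-y)+\gamma(x-r)\le2(x-y)\le\sqrt2x$.
\item $q$ is on E, $r<y$, and $q$ is not steep. We resume at $q$. Since
$Y_q\ge\kappa x-r$ and $\omega$ is $1$-Lipschitz, the total is at most
$\sqrt2(x-r)+r\le\sqrt2x$.
\item $q$ is on E, $r<y$, and $q$ is steep. We exchange the two coordinates. Now
$q$ is on N and is not steep, and the S side is at depth $x$. We call
$\Cruise(q,Q,x)$, for a total of $\sqrt2x$.
\end{enumerate}

So \Start\ makes only calls of smaller size, or a call to \Cruise\ of the same
size. Every size is the absolute value of a coordinate of a point of $P$. With
Lemmas~\ref{le:hedge} and~\ref{le:climb}, this bounds the length of every sequence
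of calls. The packet therefore reaches $t$, and all guarantees follow by
induction. The guarantee of $\Start(s)$ is the theorem.
\end{proof}

Both lemmas use the following way of moving a square (see Figure~\ref{fi:sweep}).

\begin{definition}
A \emph{sweep} continuously moves an empty square $Q=[-X,-X+r]\times[-B,T]$, where
$r=T+B$. Its boundary carries two \emph{marked} points of $P$, a high point $h$
and a low point $l$; the latter may be absent. At each instant the first
applicable rule is used.
\begin{enumerate}
\item If $l$ is on E but not on S, then $Q$ \emph{slides} upward when $h$ is on W,
and otherwise \emph{shrinks} with its NE corner fixed.
\item If $h$ is on E but not on N, then $Q$ \emph{shrinks} with its SE corner fixed.
\item If $h$ is on W, then $Q$ \emph{rises}: it grows with its SW corner fixed.
\item If $l$ is on W, then $Q$ \emph{drops}: it grows with its NW corner fixed.
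\item Otherwise $Q$ \emph{translates} to the right.
\end{enumerate}
A point of $P$ met by a side moving outward is a \emph{hit}. Each procedure says
how to treat hits on E, corners included. Any other hit replaces $h$ if it is on
N, and $l$ if it is on S. Simultaneous hits are treated one at a time.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[->] (-6.5,0)--(0.8,0);
\draw[dashed] (-5,-1.4) rectangle (-2.6,1);
\fill (0,0) circle (2pt) node[above]{$t$};
\fill (-4.2,1) circle (2pt) node[above]{$h$};
\fill (-3.3,-1.4) circle (2pt) node[below]{$l$};
\draw (-4.2,1)--(-3.3,-1.4);
\node at (-2.25,0.8) {$Q$};
\draw[<->] (-5.3,0)--node[left]{$T$}(-5.3,1);
\draw[<->] (-5.3,0)--node[left]{$B$}(-5.3,-1.4);
\draw[<->] (-5,-2.2)--node[below]{$X$}(0,-2.2);
\end{tikzpicture}
\caption{A sweep about to translate. The value $T$ may be negative.}
\label{fi:sweep}
\end{figure}

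A marked point is always replaced by a point to its right, so there are finitely
many hits. The packet is either on the \emph{high side}, at $h$, or on the
\emph{low side}, at $l$. Every hit lies on an empty square with both marked
points, so it is adjacent to both. The packet can therefore simulate the sweep
from the list of its neighbors, keeping $Q$, $h$ and $l$ in its header. When its
own marked point is replaced, it steps to the new one. It changes side by taking
the edge $hl$.

\begin{proof}[Proof of Lemma~\ref{le:hedge}]
For $\Start(s)$, let $X_0=\|s\|_\infty$. In both procedures we scale so that
$\kappa X_0=1$. Then $(2-\sqrt2)X_0=2$ and $\gamma X_0=\sqrt2X_0+\frac23$.

For \Start\ we have $s=(-X_0,-\eta)$ with $0<\eta<1$, and the sweep begins with
$Q=\{s\}$ and $h=l=s$. For \Cruise, if $h$ has depth at least $1$, then it is
neither steep nor flat, and $\Start(h)$ meets the guarantee. Otherwise the sweep
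begins with a subsquare that has $h$ on N and $B=1$, with $l$ absent, and we set
$\eta=1$. In both cases we must show that the expected excess is at most
\begin{equation}\label{eq:goal}
\sqrt2X_0+\omega(\eta)-2a_0,
\end{equation}
where $a_0$ is the initial value of $T_+$.

\medskip\noindent\textbf{The sweep.}
A hit on E replaces $h$ if it is above, and $l$ if it is below. Let $D_T$ and
$D_B$ be the total distances by which shrinking has moved the N side and the S
side. Set
\[
\hat T=T+D_T,\qquad \hat B=B+D_B,\qquad Z=X_0-\hat T-\hat B,\qquad
\tau=X_0-X-D_T-D_B .
\]
Then $\hat T$ grows only in rises, $\hat B$ only in drops, and $\tau\ge0$ only in
translations. The E side is at distance $Z-\tau$ from the $y$-axis. Once $T$ is
positive it stays positive, so $T=\hat T$ whenever either is at most $0$.

We make one change to rule 4. If $T\le0$ and $\hat B=1$, we unmark $l$ instead of
dropping. The sweep stops as soon as one of the following holds, with priority to
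the first.
\begin{itemize}
\item[(S1)] $t$ lies on $Q$, or $X\le Z<X_0$.
\item[(S2)] A marked point is on W, and either a different marked point is on E or
$2\tau<D_T+D_B$.
\end{itemize}
In particular the square never slides. At (S1) the packet steps to $t$ if $t$ lies
on $Q$, and otherwise resumes where it is. At (S2), let $q$ be the marked point
that is not on W; we show below that it exists. The packet steps to $q$, unless it
is already there, and resumes.

Resuming is allowed. While $T\ge0$, the square meets the $x$-axis and cannot pass
$t$. While $T<0$, we have $\hat T+\hat B<1$ and $X\ge Z$. The E side is then at
distance at least $X_0-2>1\ge B$ from the $y$-axis, so no point of $Q$ is steep.
The only exception is a \Cruise\ that stops at once, which is covered by its
precondition. In all cases the packet resumes at a vertex of $L_\infty$-norm less
than $X_0$.

\medskip\noindent\textbf{The choice of side.}
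Let $a=\hat T_+$ and $b=\hat B$ be the \emph{values} of the high and low sides.
Let $(a_*,b_*)$ equal $(a,b)$ until $a+b$ reaches $1$, and stay frozen afterwards.
In \Cruise, $(a_*,b_*)=(0,1)$ throughout. The packet draws one uniform number
$\theta\in(-1,1)$, and
\[
\text{it is on the high side exactly when }\ \theta<b_*^2-a_*^2 .
\]
It thus leaves the high side only during a rise, and the low side only during a
drop. When $l$ is absent we have $(a_*,b_*)=(0,1)$, so the packet is on the high
side. The sweep itself does not depend on $\theta$.

\medskip\noindent\textbf{Excess before the stop.}
We bound the route by the path of a token that visits the same vertices in the
same order. On the high side, the token follows the NW corner during a rise. On
the low side, it follows the SW corner during a drop. Otherwise it sits at its
marked point, and it moves in a straight line when that point or its side changes.

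The token never goes left. While it stays on one side, its excess is at most twice
the increase in the value of that side. A change of side starts from a corner of W
and has excess at most twice the value of the new side. Hence its excess is at
most twice the following quantity: the final value of its final side, plus the
value of the abandoned side at each change, minus the initial value of its initial
side.

As $a_*$ grows by $da_*$, the packet leaves the high side with probability
$a_*\,da_*$, and similarly for $b_*$. It begins on the low side with probability
$(1-\eta^2)/2$. So the changes of side and the initial value contribute, in
expectation,
\[
\tfrac23(a_*^3+b_*^3-\eta^3)-\eta(1-\eta^2)-2a_0\ =\ \omega(\eta)-2a_0-R,
\qquad\text{where } R=\tfrac23(1-a_*^3-b_*^3).
\]
From here on, all quantities are taken at the stop.

We name one side \emph{near} and the other \emph{far}. At (S2), the far side is
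the one whose marked point is on W. At (S1), the near side is the one with the
larger of $\hat T$ and $\hat B$. Let $A$ and $C$ be the members of
$\{\hat T,\hat B\}$ that belong to the near and far sides, with shrinking totals
$D_A$ and $D_C$. Let $\mu$ be the probability that the packet is on the near side.
For each side, add twice its value to the expected excess of the token after the
stop, and subtract $\sqrt2X_0$. Call the results $\Phi_A$ and $\Phi_C$. To
prove~\eqref{eq:goal}, it suffices to show that
\begin{equation}\label{eq:master}
\mu\Phi_A+(1-\mu)\Phi_C\ \le\ R .
\end{equation}

\medskip\noindent\textbf{Excess after the stop.}
Suppose first that the stop is (S2). Let $\tau_1$ be the value of $\tau$ at the
last earlier time when a marked point was on W, or at the beginning if there is no
such time. At that time $2\tau_1\ge D_T+D_B$, and $Z$ has not changed since. The
marked point of the far side has not been on E since then, for otherwise the W
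side would now satisfy $X\le Z$ and (S1) would apply. So $D_C$ has not changed,
and $D_C\le2\tau_1$.

If (S2) holds because $2\tau<D_T+D_B$, then $D_A$ has since grown by more than
$2(\tau-\tau_1)$. The near side has then had a marked point on E, so $q$ exists
and is within $\tau-\tau_1$ of E. Otherwise $q$ is on E. In both cases, the
distance $\sigma$ from $q$ to E satisfies
\[
\sigma\le D_A/2,\qquad X_q=Z-\tau+\sigma\le Z-D_C/2 .
\]
In both cases $q$ is above if it is $h$, and below if it is $l$. Therefore $u=Y_q$
satisfies $(-C)_+\le u\le A-D_A$.

The token on the far side crosses from its corner of W to $q$. This segment has
vertical extent $w=u+C-D_C\le r$ and horizontal extent $e=r-\sigma\ge w-\sigma$.
By~\eqref{eq:oct}, its excess is
\[
\sqrt{e^2+w^2}-e+w-2(C-D_C)_+\ \le\ \sqrt2\,w+2\kappa\sigma-2C_++2D_C .
\]
Resuming at $q$ costs at most $\sqrt2X_q+\omega(u)$. Hence
\[
\Phi_C\ \le\ \Bigl(2-\tfrac32\sqrt2\Bigr)D_C-\sqrt2(A-u)+2\kappa\sigma+\omega(u)
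\ \le\ \omega(A).
\]
The last step uses $\omega(u)\le\omega(A)+A-u$, $2\sigma\le A-u$ and
$1+\kappa<\sqrt2$.

Now consider the near side at (S2), or either side at (S1). The packet ends at
$t$, or resumes at a point $p$ with $X_p\le Z$ and $Y_p\ge(-C)_+$. The remaining
excess is thus at most $g(Z,(-C)_+)$, where $Z=X_0-A-C$. If $C\le0$, this is at
most
\[
\sqrt2Z+\omega(-C)\ \le\ \sqrt2Z+\omega(A)+A+C\ \le\ \sqrt2X_0+\omega(A).
\]
If $C>0$, it is $\gamma Z=\sqrt2X_0+\frac23-\gamma(A+C)$. Recall that
$\frac43\le\gamma\le2$, and that $C\le A$ at (S1). For both kinds of stop we get
\begin{align}
C\le0:&\qquad \Phi_A\le2A+\omega(A), &\Phi_C&\le\omega(A);\label{eq:neg}\\
C>0:&\qquad \Phi_A\le\min\bigl\{\tfrac23(1+A-2C),\ 2-2C\bigr\},
&\Phi_C&\le\tfrac23(1-A)_+ .\label{eq:pos}
\end{align}
The bound $2-2C$ comes from $\gamma Z\le2Z$.

\medskip\noindent\textbf{Proof of~\eqref{eq:master}.}
If $C\le0$, the near side is the low one, $A\le1$, and $(a_*,b_*)=(0,A)$. Then
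$\mu=(1-A^2)/2$, and by~\eqref{eq:neg} the left side of~\eqref{eq:master} is at
most $A(1-A^2)+\omega(A)=R$.

If $C>0$ and $A+C\le1$, then $\mu=(1+C^2-A^2)/2$ and $R=\frac23(1-A^3-C^3)$.
By~\eqref{eq:pos}, the left side is at most
\[
\tfrac23\bigl(1-A+2\mu(A-C)\bigr)\ =\ R-\tfrac23\,C\bigl(1-A(A+C)\bigr)\ \le\ R .
\]

If $C>0$ and $A+C>1$, then $a_*+b_*=1$. The frozen values of the near and far
sides are $1-\mu$ and $\mu$. So $A\ge1-\mu$, $C\ge\mu$ and $R=2\mu(1-\mu)$. When
$A\ge1$, \eqref{eq:pos} gives $\Phi_A\le2(1-\mu)$ and $\Phi_C\le0$. When $A<1$, it
gives $\Phi_A\le\frac43(1-\mu)$ and $\Phi_C\le\frac23\mu$. Either way
\eqref{eq:master} holds.
\end{proof}

We turn to \Climb. Here the danger is a step to a flat point, from which \Start\
can cost up to $\gamma$, rather than $\sqrt2$, per unit of horizontal distance.
The packet first explores underneath that point, for a random distance.

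\begin{proof}[Proof of Lemma~\ref{le:climb}]
Let $X_0=X_p$ and $\rho=\kappa X_0$. All vertices visited lie in the box spanned
by $p$ and $t$. Every step goes up and to the right, and so has excess at most
$0$, except for the \emph{returns} described below.

In case (i), translate $Q$ to the right until it hits a point $q$. This happens no
later than at $t$, and $p$ stays on S because $Y_p>X_p$. If $q$ is flat, we are in
case (ii) at $p$. Otherwise we step to $q$ and resume, at cost at most
$g(X_q,Y_q)=\sqrt2X_q$.

In case (ii), run a sweep with $l=p$ and with the flat point on E as $h$. Call a
point \emph{deep} if it is steep and has depth more than $\rho$. A deep hit on E
replaces $l$. Thus $l$ is always deep, $h$ always has depth less than $\rho$, and
$h$ is on N or W after the initial shrinking. The sweep stops when
\begin{itemize}
\item[(C1)] a point that is not deep is hit on E;
\item[(C2)] the N side moves up to the $x$-axis;
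\item[(C3)] $l$ is on W; or
\item[(C4)] the E side reaches the $y$-axis, and none of the above holds.
\end{itemize}

The packet starts on the low side and draws a limit $\xi$. With probability
$\frac12$ it is $\infty$, and otherwise it is uniform in $[0,\rho]$. When $l$ is
about to be replaced by a point $q$ with $X_0-X_q>\xi$, a packet on the low side
\emph{returns}: it steps to $h$ and stays on the high side.

We bound the cost of a return with $\xi\le\rho$. It goes up by
$w>X_l-\rho\ge X_0-2\rho>\rho$, and it goes left by some $e\le\xi$, if at all.
By~\eqref{eq:oct}, its excess is at most
\begin{equation}\label{eq:return}
\sqrt{e^2+w^2}-w+e\ \le\ \sqrt2\,e\ \le\ \sqrt2\,\xi .
\end{equation}

\medskip\noindent\textbf{Stops (C1), (C2) and (C3).}
A packet that has returned calls $\Start(h)$, at cost at most
$\gamma X_0=\sqrt2X_0+\frac23\rho$. A packet at $l$ proceeds as follows.
\begin{itemize}
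\item At (C1), let $q$ be the hit; at that moment $l$ is on S. If $q$ is flat, the
packet calls $\Climb(l,Q)$, at cost $\sqrt2X_l$. Otherwise it steps to $q$ and
calls $\Start(q)$. This costs at most $\sqrt2X_q$ if $q$ is not steep, and at most
$\gamma\rho$ if it is.
\item At (C2), it resumes at $l$, at cost $\sqrt2X_l$.
\item At (C3), it steps to $h$. If $X_h\le\rho$, it calls $\Start(h)$, at cost at
most $\gamma\rho$. This includes a stop during the initial shrinking, since then
$X_h=X_0-r<\rho$. Otherwise $h$ is on N and is not steep, and the packet calls
$\Cruise(h,Q,X_l)$, at cost $\sqrt2X_l$.
\end{itemize}
Let $z=\min\{\rho,X_0-X_l\}$. As $\gamma\rho\le X_0=\sqrt2(X_0-\rho)$, each cost in
this list is at most $\sqrt2(X_0-z)$. The packet has returned with probability
$z/(2\rho)\le\frac12$. Given that it has, \eqref{eq:return} bounds the expected
excess of the return by $\rho/\sqrt2$. The expected total is therefore at most
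\[
\sqrt2X_0+\frac{z}{2\rho}\Bigl(\frac{\rho}{\sqrt2}+\frac23\rho\Bigr)
-\frac12\sqrt2\,z\ \le\ \sqrt2X_0 .
\]

\medskip\noindent\textbf{Stop (C4).}
Now $l$ is on S, and $h$ is on N or W. From $h$, the target can be reached with
expected excess at most $\gamma\rho$, as follows. If $h$ is steep, call
$\Start(h)$. Otherwise take a subsquare of side $X_h$ with $h$ on W and with its E
side on the $y$-axis, and slide it upward until it hits a point. This happens no
later than at $t$, and $h$ stays on W because $Y_h\le X_h$. Step to the point hit
and repeat.

A packet with $\xi\le\rho$ returns now if it has not yet done so, and
\eqref{eq:return} still applies. Its expected excess is at most
$\rho/\sqrt2+\gamma\rho$.

Consider a packet with $\xi=\infty$. If $r\le X_0$, then $Y_l\le X_0+\rho$, and it
calls $\Start(l)$. If $r>X_0$, then $h$ is on N, and the packet steps to $h$. This
step goes up by $r$ and left by at most $X_0$, so by~\eqref{eq:oct} its excess is
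at most $\sqrt2X_0$. In both cases the total is at most $\gamma(X_0+\rho)$. On
average we obtain
\[
\tfrac12\bigl(\rho/\sqrt2+\gamma\rho\bigr)+\tfrac12\gamma(X_0+\rho)
\ <\ 1.38\,X_0\ <\ \sqrt2X_0 .
\]

\medskip
Finally, calls to \Cruise\ have size at most $X_p<Y_p$, and calls at vertices
other than $p$ have size less than $Y_p$. At $p$ itself, case (i) can be followed
only by case (ii), and each new instance of case (ii) has its flat point farther
to the right than the previous one.
\end{proof}

\section{Conclusion and perspectives}

On $L_1$- and $L_\infty$-Delaunay triangulations, randomization removes the whole
gap between the stretch factor and the routing ratio. The function $F$
of~\eqref{eq:F} gives the exact answer in every direction, and neither a larger
fixed radius of view nor a larger header improves it. Our guarantee is on the
expected length. By the lower bound of~\cite{BBDPR17}, it cannot hold for every
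outcome of the random draws.

We do not know whether the same bound can be achieved when the header holds only
$s$ and $t$. It would also be interesting to find the other empty shapes for which
randomized routing attains the stretch factor. Rectangles and regular hexagons,
whose stretch factors are known exactly, are natural candidates to examine first.

\end{document}
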